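\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsfonts,amssymb,hyperref}
\usepackage{times}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\S{\mathbb{S}}
\def\sr{\mathbb{S}^2\times\mathbb{R}}
\def\cW{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\bf \LARGE A short proof of the Hopf theorem\\[0.2cm] for elliptic Weingarten spheres in $\sr$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\footnote[0]{\emph{Keywords}: Weingarten spheres, Hopf theorem, product spaces, center map, integrating factor.}

\vspace*{5mm}

\begin{quote}
{\small
\noindent {\bf Abstract}\hspace*{0.1cm}
By a theorem of I. Fern\'andez, a uniformly elliptic Weingarten equation in $\sr$ is satisfied by exactly one immersed sphere up to congruence, and this sphere is rotational. We give a direct proof, valid for $C^1$ equations and $C^2$ surfaces, that uses neither a phase space analysis nor the uniqueness theorems of G\'alvez and Mira. The rotational sphere comes from one scalar ODE. For any other sphere, an integrating factor shows that the center of the tangent rotational sphere does not move.
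}
\end{quote}


\section{Introduction}

An \emph{elliptic Weingarten surface} in a Riemannian $3$-manifold is an oriented immersed surface whose principal curvatures $\kappa_1\geq\kappa_2$ are linked by an equation
\begin{equation}\label{eq:w}
\kappa_2=g(\kappa_1),
\end{equation}
where $g$ is a $C^1$ function with $g'<0$. The equation is \emph{uniformly elliptic} when $g'$ stays between two negative constants. Surfaces of constant mean curvature (CMC) correspond to $g(x)=2H-x$.

The Hopf problem asks for all the immersed spheres that satisfy \eqref{eq:w}. In $\R^3$ they are round, by work of Hopf \cite{H}, Chern \cite{Ch}, Hartman and Wintner \cite{HW}, and G\'alvez and Mira \cite{GM1}. In $\sr$, Abresch and Rosenberg \cite{AR} showed that CMC spheres are rotational, and Fern\'andez \cite[Theorem 4.2]{F} obtained the following extension (Theorem \ref{th:hopf} below).

\medskip

{\bf Theorem:} {\em Every uniformly elliptic Weingarten equation in $\sr$ is satisfied by a rotational sphere, and any immersed sphere that satisfies it is congruent to this one.}

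\medskip

The only earlier proof we know of runs through three papers. In \cite{GM1}, uniqueness is deduced from the existence of a \emph{transitive family} of solutions, by means of Bers' local description of solutions of elliptic equations and an index count. In \cite{GM2}, a rotational solution meeting its axis is constructed, and is shown to generate a transitive family if its second fundamental form is bounded. In \cite{F}, that bound is proved for all rotational solutions, through a phase space analysis, a description of the possible singularities, and a comparison with explicit solutions of linear Weingarten equations.

The argument given here replaces all three stages. We first obtain a rotational sphere $\Sigma_0$ by trapping a solution of a scalar ODE between two elementary barriers. No other rotational surface has to be studied. Given any sphere $\Sigma$ satisfying the equation, we then send each of its points to the center of the copy of $\Sigma_0$ that is tangent to $\Sigma$ there. Ellipticity makes the differential of this explicit map quasiconformal and orientation reversing. If the map were not constant, it would produce a nonzero complex $1$-form that becomes exact after multiplication by an integrating factor, and this contradicts Stokes' theorem. We never have to show that zeros are isolated, and we never differentiate the Weingarten equation. The only outside tools are textbook ones: the exactness of closed $1$-forms on $\S^2$, Trudinger's inequality and, when $\Sigma_0$ is a slice, the maximum principle.

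Several ingredients have earlier sources. The comparison of a surface with its tangent model at each point is the idea of \cite{GM1,GM2}, and our tensor $S_0-S$ is theirs up to sign. The first order form \eqref{eq:ode} of the rotational equation appears in work of de Lima, Ramos and dos Santos \cite{LRS}. That a linear bound on $g$ keeps the profile curve away from the axis is the mechanism of \cite{F}. In $\R^3$ the center map is the classical parallel surface $\psi+N/\alpha$, and our inequality \eqref{eq:qc} becomes the quasi-CMC condition, which G\'alvez, Mira and Tassi \cite{GMT} treated by index methods. Finally, the integrating factor is a global version of the similarity principle of Bers, Nirenberg and Vekua, see \cite{BN,AIM}.

Section \ref{sec:prelim} fixes the setting and records an algebraic consequence of ellipticity. Section \ref{sec:rot} constructs $\Sigma_0$ and the center map. Section \ref{sec:hopf} proves the theorem.


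\section{The uniformly elliptic Weingarten equation}\label{sec:prelim}

We work with the classes of \cite[Definition 2.1 and (4.1)]{F}.

\begin{definition}
Let $\alpha\in\R$, $L\geq 1$, and let $g:[\alpha,\infty)\to\R$ be a $C^1$ function with $g(\alpha)=\alpha$ and $-L\leq g'\leq -1/L$. The class $\cW_g$ consists of the oriented $C^2$ surfaces immersed in $\sr$ that satisfy \eqref{eq:w}.
\end{definition}

As in \cite{F}, we extend $g$ to a decreasing involution $f:\R\to\R$ by setting $f=g^{-1}$ on $(-\infty,\alpha]$. Two numbers $\lambda,\mu$, listed in either order, satisfy \eqref{eq:w} exactly when $\mu=f(\lambda)$, and
\begin{equation}\label{eq:lip}
(b-a)/L\leq f(a)-f(b)\leq L(b-a)\qquad\text{for } a\leq b.
\end{equation}
Reversing the orientation replaces $f(x)$ by $-f(-x)$, so we may assume $\alpha\geq 0$. We write $\|\cdot\|$ for the operator norm.

\begin{lemma}\label{lem:alg}
Let $S,S_0$ be self-adjoint endomorphisms of a Euclidean plane, each with eigenvalues satisfying \eqref{eq:w}. Then $\|S_0-S\|^2\leq -L\det(S_0-S)$.
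\end{lemma}

\begin{proof}
Let $q_1\geq q_2$ be the eigenvalues of $S_0-S$. By \eqref{eq:lip}, the two differences $\kappa_i(S_0)-\kappa_i(S)$ are $a$ and $-b$ in some order, where $0\leq a\leq Lb$ and $0\leq b\leq La$. They lie in $[q_2,q_1]$ by the min-max principle, and their sum is the trace $q_1+q_2$. Hence $q_1=a+c$ and $-q_2=b+c$ for some $c\geq 0$. So $q_1$ and $-q_2$ are nonnegative, and each is at most $L$ times the other.
\end{proof}


\section{The rotational Weingarten sphere in $\sr$}\label{sec:rot}

In this section $\alpha>0$. We view $\sr$ inside $\R^3\times\R$, fix $o\in\S^2$, and denote by $x$ the distance to $o$ in $\S^2$ and by $t$ the height. Consider a rotational surface whose profile curve $(x,t)$ has arc length $s$ and unit tangent $(\cos\theta,\sin\theta)$. For the normal $N=-\sin\theta\,\partial_x+\cos\theta\,\partial_t$, its principal curvatures are
\begin{equation}\label{eq:curv}
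\lambda=\sin\theta\cot x,\qquad \mu=d\theta/ds.
\end{equation}
In terms of $r=\sin\theta$ as a function of $x$, the equation $\mu=f(\lambda)$ reads
\begin{equation}\label{eq:ode}
r'=f(r\cot x),\qquad 0<x<\pi.
\end{equation}

\begin{lemma}\label{lem:ode}
Equation \eqref{eq:ode} has a solution that extends to a $C^1$ diffeomorphism $r:[0,\pi)\to[0,\infty)$.
\end{lemma}

\begin{proof}
Since $f$ is Lipschitz, every solution is defined on all of $(0,\pi)$. Where $r=\alpha x$ we have $r'>\alpha$, because $x\cot x<1$. Where $r=\alpha\tan x$ and $x<\pi/2$ we have $r'=\alpha<(\alpha\tan x)'$. Hence, for $0<\varepsilon<\pi/4$, the solution with $r(\varepsilon)=\alpha\varepsilon$ satisfies
\begin{equation}\label{eq:trap}
r\geq\alpha x,\qquad r\cot x\leq\alpha
\end{equation}
on $[\varepsilon,\pi)$; for $x\geq\pi/2$ the second inequality follows from the first. The values of these solutions at $\pi/4$ are bounded. So, along a sequence $\varepsilon\to0$, they converge to a solution that satisfies \eqref{eq:trap} on $(0,\pi)$.

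For this solution $r'\geq f(\alpha)=\alpha$. As $x\to0$, \eqref{eq:trap} gives $r\cot x\to\alpha$, so $r\to0$ and $r'\to\alpha$. For $x\geq\pi/2$ we have $r\geq\alpha$, and so \eqref{eq:lip} gives
$$r'\geq f(\alpha\cot x)\geq f(0)+\alpha|\cot x|/L.$$
The right side is not integrable at $\pi$. Thus $r\to\infty$ as $x\to\pi$.
\end{proof}

Let $\rho:[0,\infty)\to[0,\pi)$ be the inverse of this solution. It is $C^1$, and
\begin{equation}\label{eq:rho}
\rho(0)=0,\qquad \rho'>0,\qquad 1/\rho'(r)=f\big(r\cot\rho(r)\big)\quad\text{for } r>0.
\end{equation}
For $\nu\in[-1,1]$ and $y\in\R^3$ we put
$$h(\nu)=\int_0^\nu\rho'\big(\sqrt{1-\sigma^2}\big)\,d\sigma,\qquad \Phi(y)=\rho(|y|)\frac{y}{|y|},\qquad\Phi(0)=0.$$
The differential of $\Phi$ at $y\neq0$ is symmetric, with eigenvalues $\rho'(|y|)$ and $\rho(|y|)/|y|$. Both tend to $\rho'(0)$ as $y\to0$. Thus $\Phi$ is a $C^1$ diffeomorphism of $\R^3$ onto the open ball of radius $\pi$.

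\subsection{The model sphere}

Let $\Sigma_0$ be the rotational surface with profile curve
\begin{equation}\label{eq:model}
x=\rho(\sin\theta),\qquad t=-h(\cos\theta),\qquad 0\leq\theta\leq\pi.
\end{equation}
We think of $(o,0)$ as its center.

\begin{lemma}\label{lem:model}
$\Sigma_0$ is an embedded sphere of the class $\cW_g$.
\end{lemma}

\begin{proof}
$\Sigma_0$ is the image of the unit sphere of $T_o\S^2\times\R$ under the $C^1$ embedding $(y,\nu)\mapsto(\exp_o\Phi(y),-h(\nu))$. The curve \eqref{eq:model} has velocity $\rho'(\sin\theta)(\cos\theta,\sin\theta)$, so $\theta$ is its tangent angle, and
$$N=\big(|y|\sin\rho(|y|)\,o-\cos\rho(|y|)\,y,\ \nu\big).$$
This normal is $C^1$, also at $y=0$, and therefore $\Sigma_0$ is a $C^2$ surface. By \eqref{eq:curv} and \eqref{eq:rho}, $\mu=1/\rho'(\sin\theta)=f(\lambda)$ away from the two poles. At the poles \eqref{eq:w} holds by continuity.
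\end{proof}

\subsection{The center map}

Let $\psi=(p,t):\Sigma\to\sr$ be any surface in $\cW_g$, with unit normal $N=(n,\nu)$ and shape operator $S$. Put $r=|n|=\sqrt{1-\nu^2}$. At each point of $\Sigma$, let $R$ be the rotation of $\R^3$ with rotation vector $\Phi(p\times n)$, that is, the rotation of angle $\rho(r)$ about $p\times n$. We let $R$ act on $\R^3\times\R$ by fixing the last coordinate. The \emph{center map} of $\Sigma$ is
\begin{equation}\label{eq:center}
\xi=\big(Rp,\ t+h(\nu)\big):\Sigma\to\sr\subset\R^4.
\end{equation}
Both $R$ and $\xi$ are $C^1$, because $N$, $\Phi$ and $h$ are. We regard the tangent planes of $\Sigma$ as subspaces of $\R^4$.

\begin{lemma}\label{lem:center}
$P=R^{-1}d\xi$ maps each tangent plane of $\Sigma$ to itself, and there is a constant $K>0$ such that
\begin{equation}\label{eq:qc}
\|d\xi\|^2\leq -K\det P.
\end{equation}
\end{lemma}

\begin{proof}
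An open set on which $n=0$ would lie in a slice $\S^2\times\{t_0\}$ and have $S=0$, which is impossible because $f(0)>0$. So, by continuity, it suffices to work where $r>0$. There we write $e=n/r$, $b=p\times e$, $\rho=\rho(r)$ and $\rho'=\rho'(r)=h'(\nu)$. Then
$$Rp=\cos\rho\;p+\sin\rho\;e,\qquad Re=\cos\rho\;e-\sin\rho\;p,\qquad Rb=b,$$
and $E_1=(-\nu e,r)$, $E_2=(b,0)$ is an orthonormal frame of $\Sigma$.

Let $X=X_1E_1+X_2E_2$ and $SX=s_1E_1+s_2E_2$. We have $d\psi(X)=X$, and $dN(X)=-SX$ up to a multiple of $(p,0)$. Together with $\langle e,p\rangle=0$, this gives the following derivatives along $X$:
$$dp=-\nu X_1e+X_2b,\quad dt=rX_1,\quad dr=\nu s_1,\quad d\nu=-rs_1,\quad de=\nu X_1p-\frac{s_2}{r}\,b.$$
Therefore
\begin{align*}
d(Rp)&=-\nu(X_1-\rho's_1)\,Re+\Big(X_2\cos\rho-\frac{\sin\rho}{r}\,s_2\Big)b,\\
d\big(t+h(\nu)\big)&=r(X_1-\rho's_1).
\end{align*}
This says that $P=D(S_0-S)$ where, in the frame $E_1,E_2$,
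$$D={\rm diag}\Big(\rho',\ \frac{\sin\rho}{r}\Big),\qquad S_0={\rm diag}\Big(\frac1{\rho'},\ r\cot\rho\Big).$$
By \eqref{eq:rho}, the eigenvalues of $S_0$ satisfy \eqref{eq:w}. Those of $D$ extend to positive continuous functions of $r\in[0,1]$, since $\rho(1)<\pi$, so they lie in a fixed interval $[m,M]$ with $m>0$. By Lemma \ref{lem:alg},
\[
\|d\xi\|^2\leq M^2\|S_0-S\|^2\leq -LM^2\det(S_0-S)\leq -L(M/m)^2\det P. \qedhere
\]
\end{proof}


\section{The Hopf problem}\label{sec:hopf}

It remains to see that, on a sphere, \eqref{eq:qc} forces $\xi$ to be constant. Exterior derivatives are now understood in the sense of distributions. In particular $d(a\,d\phi)=da\wedge d\phi$ for $C^1$ functions $a$ and $\phi$, by smooth approximation. We use two standard facts.
\begin{enumerate}
\item[(a)] Every closed $1$-form of class $L^2$ on $\S^2$ is the differential of a function in $W^{1,2}(\S^2)$.
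\item[(b)] If $u\in W^{1,2}(\S^2)$, then $e^{|u|}\in L^2(\S^2)$. This is a weak form of Trudinger's inequality \cite[Theorem 7.15]{GT}.
\end{enumerate}

The first lemma extends the fact that the sphere carries no nonzero holomorphic $1$-form.

\begin{lemma}\label{lem:form}
Let $\omega=\omega_1+i\omega_2$ be a complex $1$-form on $\S^2$ such that $\omega$ and $d\omega$ are continuous. Suppose that, for some constant $K>0$,
\begin{equation}\label{eq:form}
\|\omega\|^2\,dA\leq K\,\omega_1\wedge\omega_2,\qquad |d\omega|\leq K\|\omega\|.
\end{equation}
Then $\omega=0$.
\end{lemma}

\begin{proof}
Define an operator $*$ on real $1$-forms by $*\omega_1=\omega_2$, $*\omega_2=-\omega_1$ where $\omega\neq0$, and as the usual Hodge star elsewhere. Then $*\gamma\wedge\omega=i\gamma\wedge\omega$ for every $\gamma$. By the first inequality in \eqref{eq:form}, the two singular values of $\omega$ have ratio at most $K$, so $\int\gamma\wedge*\gamma'$ is an inner product on real $L^2$ forms that is equivalent to the usual one.

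Where $\omega\neq0$, write $d\omega=(a+ib)\,\omega_1\wedge\omega_2$ and put $\beta=b\,\omega_1-a\,\omega_2$. Put $\beta=0$ elsewhere. By \eqref{eq:form}, $|\beta|\leq K^2$ and $d\omega=\beta\wedge\omega$ on all of $\S^2$. Let $du$ be the orthogonal projection of $\beta$, for the new inner product, onto the closed subspace $dW^{1,2}$. Then $*(\beta-du)$ is a closed form, so (a) gives $\beta=du+*dv$ with real $u,v\in W^{1,2}$. Hence
$$d\omega=d(u+iv)\wedge\omega.$$

By (b) and truncation of $u$, the function $\phi=e^{-u-iv}$ lies in $L^2\cap W^{1,1}$, with $d\phi=-\phi\,d(u+iv)$. As $\omega$ and $d\omega$ are bounded, the product rule applies, and $\phi\,\omega$ is a closed $L^2$ form. By (a), $\phi\,\omega=dF_1+i\,dF_2$ with real $F_1,F_2\in W^{1,2}$. Stokes' theorem, extended to $W^{1,2}$ by density, now gives
$$\int_{\S^2}e^{-2u}\,\omega_1\wedge\omega_2=\int_{\S^2}dF_1\wedge dF_2=0.$$
So $\omega=0$ by \eqref{eq:form}.
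\end{proof}

\begin{lemma}\label{lem:const}
Let $\xi:\S^2\to\R^k$ be a $C^1$ map and let $V_1,\dots,V_k$ be $C^1$ vector fields on $\S^2$. If the endomorphism $PX=\sum_j d\xi_j(X)V_j$ satisfies \eqref{eq:qc}, then $\xi$ is constant.
\end{lemma}

\begin{proof}
Suppose that $d\xi\neq0$ at a point $q$. Near $q$, identify tangent vectors with complex numbers by means of a smooth positive orthonormal frame, and put
$$z=\sum_j\overline{V_j(q)}\,\big(\xi_j-\xi_j(q)\big).$$
At $q$ we have $dz=\overline P$, which preserves orientation because $\det P<0$. So $z$ is a positively oriented $C^1$ coordinate centered at $q$, and $\overline P=dz+O(|z|)$.

There is a $C^1$ vector field $Y$ on $\S^2$ that equals $z^2$ near $q$ and has no other zero. Indeed, in a stereographic coordinate $w$ centered at $q$, the field $Y_0=w^2\partial_w$ vanishes only at $q$. Both $Y_0$ and $z^2$ wind twice around $q$, so $z^2=e^{\ell}Y_0$ for a $C^1$ function $\ell$ on a punctured disk. Take $Y=e^{\chi\ell}Y_0$, where $\chi$ is a cutoff function supported in the disk and equal to $1$ near $q$.

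Let $J$ be the rotation by $\pi/2$ in $T\S^2$, and define
$$\omega(X)=\langle Y,PX\rangle+i\langle Y,JPX\rangle,$$
that is, $\omega=Y\overline P$ in complex notation. We check \eqref{eq:form}. We have $\|\omega\|=|Y|\,\|P\|$ and $\omega_1\wedge\omega_2=-|Y|^2\det P\,dA$. Also, $\|P\|$ and $\|d\xi\|$ are bounded by constant multiples of each other, by the definition of $P$ and \eqref{eq:qc}. So the first inequality follows from \eqref{eq:qc}.

Next, $\omega=\sum a_j\,d\xi_j$ with $C^1$ coefficients $a_j$. Thus $d\omega=\sum da_j\wedge d\xi_j$ is continuous and bounded by a multiple of $\|d\xi\|$. This gives the second inequality outside any neighborhood of $q$. Near $q$, the norm $\|\omega\|$ is comparable to $|z|^2$, and
$$d\omega=2z\,dz\wedge\overline P+z^2\,d\overline P=O(|z|^2),$$
because $dz\wedge\overline P=O(|z|)$. So the second inequality holds there too. Lemma \ref{lem:form} gives $\omega=0$, which is false near $q$.
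\end{proof}

\begin{theorem}\label{th:hopf}
Every uniformly elliptic class $\cW_g$ contains an embedded rotational sphere, and every immersed sphere in $\cW_g$ is congruent to it.
\end{theorem}

\begin{proof}
The rotational sphere is the surface $\Sigma_0$ of Lemma \ref{lem:model} if $\alpha>0$, and the totally geodesic slice $\Sigma_0=\S^2\times\{0\}$ if $\alpha=0$. Let $\psi=(p,t):\Sigma\to\sr$ be an immersed sphere in $\cW_g$. It suffices to show that $\psi(\Sigma)\subset\Sigma_0$ after an isometry, since then $\psi$ is a covering of $\Sigma_0$, and so a diffeomorphism onto it.

Suppose that $\alpha>0$. The endomorphism $P$ of Lemma \ref{lem:center} has the form required in Lemma \ref{lem:const}, with $V_j$ the tangential part of the $j$-th column of $R^{-1}$. Replacing the induced metric of $\Sigma$ by a round one only changes the constant in \eqref{eq:qc}. Hence the center map is constant, and after an isometry $\xi=(o,0)$. By \eqref{eq:center}, at every point of $\Sigma$,
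$${\rm dist}(p,o)=\rho\big(\sqrt{1-\nu^2}\big),\qquad t=-h(\nu).$$
Comparing with \eqref{eq:model}, we get $\psi(\Sigma)\subset\Sigma_0$.

Suppose that $\alpha=0$. At each point $c\,\kappa_1+\kappa_2=0$ for some $c\in[1/L,L]$. The Hessian of $t$ on $\Sigma$ is $\nu\langle S\,\cdot,\cdot\rangle$, so $c\,\nabla^2t(e_1,e_1)+\nabla^2t(e_2,e_2)=0$ for orthonormal principal directions $e_1,e_2$. In local coordinates this is a uniformly elliptic equation $a^{ij}t_{ij}+b^it_i=0$ with bounded coefficients. By the strong maximum principle \cite[Theorem 3.5]{GT}, a solution of such an equation that attains an interior maximum is constant. So $\psi(\Sigma)$ lies in a slice.
\end{proof}

\begin{remark}
Uniform ellipticity matters only for existence. Let two immersed spheres in $\sr$ satisfy the same equation \eqref{eq:w}, with $g(\alpha)=\alpha$ and merely $g'<0$, and let $k$ be the maximum of $\kappa_1$ on them. Replacing $g$ beyond $k$ by its tangent line at $k$ gives a uniformly elliptic class that contains both spheres. So they are rotational and congruent. This answers Problem (P) of \cite{GM2} in $\sr$. The same deduction can be made from the theorem in \cite{F}, although it is not stated there.
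\end{remark}


\end{document}
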